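# Magic-state optimized table lookup

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an exact circuit that looks up one of $K$ strings of $m$ bits with $(1+o(1))\,Km/(4w)$ Toffoli gates. Here $w$ counts the output qubits and the borrowed (dirty) qubits, and $\log K\ll w\ll\sqrt{Km}$. This halves the best previous count. The constant $1/4$ is optimal when every Toffoli gate has a control determined by the address, and no Clifford+Toffoli circuit of the same width has a constant below $1/6$. We also map the circuit to lattice surgery on a 2D grid. To leading order, it needs the same number of logical qubits as the circuit of Häner, Kliuchnikov, Roetteler and Soeken, $7K$ logical cycles instead of $12K$, and a quarter of the magic states.

## 1 Introduction

The cost of a fault-tolerant quantum algorithm is often set by a few subroutines. Table lookup is one of them, both in quantum chemistry [2] and in factoring [3]. Since logical qubits are scarce, the relevant question is how many magic states and logical cycles a lookup needs within a given number of qubits.

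For $K=2^k$ entries of $m$ bits, unary iteration [2] uses about $K$ Toffoli gates. Häner et al. [1] mapped it to lattice surgery, and other optimized layouts appear in [9, 10]. SELECT-SWAP [4, 5] trades Toffoli gates for ancillas. Its cost with dirty ancillas was halved by Motlagh and Pocrnic [6], and again by Motlagh's dense encoding [7]. Sünderhauf [8] obtained a lower $T$ count with clean ancillas and asked whether that advantage can be kept with dirty ones.

| Construction | Ancillas | Toffoli count | $T$ count |
|---|---|---|---|
| Unary iteration [1, 2] | none | $K$ | $4K$ |
| SELECT-SWAP [4, 5] | $q$ clean | $Km/q$ | $4Km/q$ |
| Sequential SelectCopy [6] | $q$ dirty | $Km/q$ | $4Km/q$ |
| Dense encoding [7] | $q$ dirty | $Km/(2q)$ | $2Km/q$ |
| $T$ rotations [8] | $q$ clean | $Km/(2q)$, via [11] | $Km/q$ |
| **This paper** | $q\ge0$ dirty | $Km/(4(q+m))$ | $Km/(q+m)$ |

*Table 1. Leading costs for large tables. Factors $1+O(1/m)$ in earlier counts and $O(k)$ clean helper qubits are omitted. The conversion in [11] turns one CCZ state into two $T$ states.*

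Let $w=m+q$, and suppose that $k=o(w)$ and $w^2=o(Km)$. We prove three results.

1. Every table can be looked up exactly with $(1+o(1))Km/(4w)$ Toffoli gates, $q$ dirty ancillas and $O(k)$ clean helpers.
2. In the model of [1], the circuit runs on $(2+o(1))w$ logical qubits in $(7+o(1))Km/w$ logical cycles.
3. On $(1+o(1))w$ qubits, the constant $1/4$ is optimal in a class of circuits that contains the Toffoli-based constructions of Table 1. It cannot be lowered below $1/5$ with unbiased measurements, or below $1/6$ with arbitrary ones.

The first result halves the Toffoli count for both clean and dirty ancillas, and halves the $T$ count for dirty ancillas. It therefore settles the question of [8] to leading order, by a different circuit. For $q\gg m$ clean ancillas it only matches the leading $T$ count of [8], which has smaller lower-order terms.

The new ingredient is a circuit that selects one of $N$ arbitrary Pauli operators with about $N/2$ Toffoli gates. It rests on the pairing identity of Winograd's inner product algorithm [12]. Related savings are classical for the AND count of Boolean functions [13]. We apply the identity to noncommuting operators on qubits in an unknown state, and combine it with the readout of [6, 7].

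Section 2 constructs the logical circuit, and Section 3 maps it to the surface code. Section 4 proves the lower bounds and compares finite-size costs. Section 5 collects the gadgets used along the way.

## 2 Table lookup

For $f:\{0,1\}^k\to\{0,1\}^m$, the lookup is the map
$$|x\rangle|y\rangle\mapsto|x\rangle|y\oplus f(x)\rangle .$$
Dirty ancillas must be returned unchanged, including their entanglement with other systems.

We count a Toffoli, CCZ or AND gate as one Toffoli gate. Each costs one CCZ state or four $T$ states, while uncomputing an AND needs no magic states [14, 15]. Unary iteration over $r$ values produces the indicator bits of those values in sequence. It uses at most $r$ AND gates ($r-2$ if uncontrolled) and at most $\log_2 r$ helpers [2].

Paulis are Hermitian and may act on many qubits. We set $\langle P,P'\rangle=1$ if $P$ and $P'$ anticommute, and $0$ otherwise. The symbol $\propto$ means equality up to a power of $i$. A Pauli times a power of $i$, controlled on one qubit, is a Clifford gate.

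***Two entries per Toffoli gate.*** Let $P_0,P_1$ be commuting Paulis with eigenvalues $(-1)^{p_0},(-1)^{p_1}$. The Clifford gate
$$G(P_0,P_1)=\tfrac12(I+P_0+P_1-P_0P_1)$$
applies the phase $(-1)^{p_0p_1}$. Its controlled version costs one Toffoli gate: compute $p_0,p_1$ into two scratch qubits with Clifford gates, apply CCZ, and uncompute.

Let $a_0,a_1$ be qubits that are never both 1. Over $\mathbb F_2$ we have $(p_0+a_1)(p_1+a_0)=p_0p_1+a_0p_0+a_1p_1$. Hence, for fixed values of $a_0,a_1$,
$$G(Z_{a_1}P_0,\,Z_{a_0}P_1)=G(P_0,P_1)\,P_0^{a_0}P_1^{a_1}. \tag{1}$$
We call the controlled version of the left-hand side a *pair gate*. It selects between two Paulis, at the price of an unwanted Clifford $G(P_0,P_1)$. The unwanted factors from many pair gates with the same control multiply to a single Clifford, which we remove once.

***Select circuit.*** Let $N=rs$, where $r\ge4$ and $s\ge2$ are powers of two. Write an address as $(u,v)$ with $0\le u<s$ and $0\le v<r$. We want to apply a given Pauli $A_{u,v}$ on $n$ qubits.

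First store the $s$ indicator bits $e_0,\dots,e_{s-1}$ of $u$. A binary tree does this with $s-2$ AND gates. Then run unary iteration over $v$. Its last level provides, after one CNOT, the two indicators $a_b=[v=2j+b]$ for $b=0,1$. For each $j=0,\dots,r/2-1$, do the following.

1. For $b=0,1$, apply $A_{0,2j+b}$ controlled on $a_b$.
2. For each $u\ge1$, apply a pair gate controlled on $e_u$. Its Paulis $P_0,P_1$ depend on $u$ and $j$ and are specified below.

For fixed $u\ge1$, define $C_0=I$ and $C_{j+1}=G(P_0,P_1)C_j$. The circuit ends with one more step.

3. For each $u\ge1$, apply the corresponding $C_{r/2}^\dagger$ controlled on $e_u$.

On an address with $u=0$, only step 1 acts, and it applies $A_{0,v}$ as required.

***Commuting case.*** Take $N=K$ and let $A_{u,v}=X^{f(u,v)}$ act on the output register. Choose $P_b=A_{u,2j+b}A_{0,2j+b}$. All operators commute, so by (1) the circuit is exactly the lookup.

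In the $X$ basis, $C_{r/2}$ is the sign of a quadratic polynomial in $m$ bits. By Dickson's theorem [25], such a polynomial is an affine function plus at most $\lfloor m/2\rfloor$ products of two linear forms. Step 3 therefore costs at most $\lfloor m/2\rfloor$ Toffoli gates for each $u$. The total is at most
$$\frac K2+\frac K{2s}+(s-1)\Big\lfloor\frac m2\Big\rfloor+s-4. \tag{2}$$

***General case.*** For arbitrary $A_{u,v}$ we must track the Cliffords $C_j$ and make $P_0$ and $P_1$ commute. We add one spare qubit. For fixed $u\ge1$ and in order of increasing $j$, choose Paulis $F_0,F_1$ on the spare qubit and set
$$P_b\;\propto\;C_j\,(A_{u,2j+b}\otimes F_b)\,C_j^\dagger\,A_{0,2j+b}, \tag{3}$$
with either sign. The right-hand side depends only on earlier pair gates and on $F_b$.

The commutation form is bilinear and invariant under Clifford conjugation. Thus $\langle P_0,P_1\rangle$ equals $\langle F_0,F_1\rangle$ plus an affine function of the four bits that specify $F_0,F_1$. This polynomial has degree exactly two, so it is not constant and has a zero. We choose $F_0,F_1$ at such a zero.

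Now consider the address $(u,2j+b)$. The iterations before $j$ apply $C_j$. By (1) and (3), the accumulated operator after iteration $j$ is
$$G(P_0,P_1)\,P_b\,A_{0,2j+b}\,C_j\;\propto\;C_{j+1}\,(A_{u,2j+b}\otimes F_b).$$
Later iterations turn $C_{j+1}$ into $C_{r/2}$, which step 3 removes. So on every address the circuit applies $A_{u,v}$, together with a known Pauli on the spare qubit and a known power of $i$.

Section 5.1 performs step 3 with at most $2(n+1)$ Toffoli gates for each $u$. Apart from preparing the $e_u$, the select circuit costs at most
$$N^{\rm SEL}=r+(s-1)\Big(\frac r2+2(n+1)\Big)=\frac N2+\frac N{2s}+2(s-1)(n+1). \tag{4}$$

***Reading the table.*** This step uses the dense encoding of [7] and the merging of consecutive loads from [6]. We derive it in a form that also removes the spare-qubit Paulis and the phases.

Suppose we write $\mu$ output bits and may borrow $n$ other qubits. Split the address as $x=(z,\ell)$, where $z$ takes $N$ values and $\ell$ takes $L=K/N$ values. After conjugating the outputs by Hadamard gates, the task is to apply the phase $(-1)^{y\cdot f(x)}$.

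Call a pair $c=(\ell',j)$ a *column*, where $0\le\ell'<L$ and $1\le j\le\mu$. Put $\beta_c=[\ell=\ell']\,y_j$ and $f_c(z)=f_j(z,\ell')$. Then
$$y\cdot f(x)=\sum_c\beta_c\,f_c(z).$$
Cut the lexicographic list of columns into $J=\lceil L\mu/(2n)\rceil$ segments of at most $2n$ columns. Within each segment, assign distinct generators $g_c\in\{X_1,Z_1,\dots,X_n,Z_n\}$ to the columns.

For segment $t$, let $D_t(z)$ be a Pauli with $\langle D_t(z),g_c\rangle=f_c(z)$ for all its columns, and let $B_t=\prod_c g_c^{\beta_c}$ over those columns. Set $D_0=I$. The circuit has three stages.

1. For $t=1,\dots,J$, run the select circuit for $A_z\propto D_t(z)D_{t-1}(z)$, and then apply $B_t$.
2. Let $W_t(z)$ be the exact product of the first $t$ select operations. Apply $W_J(z)^{-1}$ by ordinary unary iteration over $z$.
3. Apply $(B_J\cdots B_1)^{-1}$.

Up to a known power of $i$, the operator $W_t(z)$ is $D_t(z)$ times a known Pauli on the spare qubit. Stage 2 therefore uses only controlled Paulis and phases. Also, conjugation by $W_t$ multiplies $g_c$ by $(-1)^{f_c(z)}$ for every $c$ in segment $t$.

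For fixed $x$ and $y$, the whole circuit acts on the borrowed and spare qubits as
$$(B_J\cdots B_1)^{-1}\,(W_J^{-1}B_JW_J)\cdots(W_1^{-1}B_1W_1)=(-1)^{\sum_c\beta_cf_c(z)}\,I .$$
This operator identity proves both that the lookup is correct and that the borrowed qubits are restored.

***Magic state requirements.*** The operators $B_1,\dots,B_J$ together need one unary iteration over $\ell$, paused during the select circuits, and one Toffoli gate per column. Stage 3 costs the same. The $e_u$ are prepared once. The Toffoli count is at most
$$\Big\lceil\frac{L\mu}{2n}\Big\rceil N^{\rm SEL}+N+2L(\mu+1)+s. \tag{5}$$
At most $k+s+3$ clean helpers are used: $k$ for the two iterations, $s$ indicators, the spare qubit and two scratch qubits. A controlled lookup obeys the same bound, since it suffices to control the iteration over $\ell$.

Output qubits that are not being written can also be borrowed. Let $s$ be a power of two with
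$$2\le s\le w,\qquad s^4w^2\le Km. \tag{6}$$
Split the outputs into at most $2s$ nonempty groups of at most $\lfloor w/s\rfloor$ qubits. Process the groups in turn, each with $n=w-\lfloor w/s\rfloor$ borrowed qubits.

Let $N$ be the power of two in $(ws^2/2,\,ws^2]$. Then $4s\le N\le K$, and (4) gives $N^{\rm SEL}\le(1+9/s)N/2$. The total number of select circuits is
$$J_{\rm tot}\le \frac{Km}{2nN}+2s. \tag{7}$$
Summing (5) over the groups gives at most
$$\Big(1+\frac9s\Big)\Big(\frac{Km}{4n}+sN\Big)+2sN+\frac{4Km}N+2s^2 .$$
By (6), each of $sN$, $Km/N$ and $s^2$ is $O(Km/(ws))$. Also $n\ge(1-1/s)w$. Therefore every table can be looked up with
$$\boxed{\,N^{\rm TL}_{\rm Tof}\le\big(1+O(1/s)\big)\frac{Km}{4w}\,} \tag{8}$$
Toffoli gates, where the implied constant is absolute.

If $k=o(w)$ and $w^2=o(Km)$, take $s$ to be the largest power of two not exceeding $\min\{\sqrt k,\,(Km/w^2)^{1/4}\}$. Then $s\to\infty$, and the first result follows.

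## 3 Mapping to lattice surgery

We work in the model of [1], in which magic states are supplied externally and Pauli corrections take no time. We use three results from that paper.

- Moves, CNOT gates and Bell operations along a path of blank patches take $O(1)$ cycles.
- A Toffoli gate takes $O(1)$ cycles and $O(1)$ patches.
- Suppose $w$ qubits occupy every second column of a square *block* of $2w+O(\sqrt w)$ patches. A multi-target CNOT onto any subset of them takes $\tau_M$ cycles, provided a blank path joins its control to the block.

With the timings of [1], $\tau_M=7$, and remote operations take $\tau_R=5$ cycles.

### 3.1 Optimizations for the surface code

***Teleported pair gates.*** Computing and uncomputing the eigenvalue bits would access the block twice for each Pauli. Gate teleportation halves this.

Let $V_0=Z_{a_1}P_0$ and $V_1=Z_{a_0}P_1$ have eigenvalues $(-1)^{v_0},(-1)^{v_1}$. Prepare two qubits $\alpha_0,\alpha_1$ in $|+\rangle$ and apply CCZ to $e_u,\alpha_0,\alpha_1$. Add $v_b$ to $\alpha_b$, and measure both qubits in the $Z$ basis. The outcomes $o_0,o_1$ occur with amplitude
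$$\tfrac12(-1)^{e_u(v_0+o_0)(v_1+o_1)} .$$
This is the pair gate with $P_b$ replaced by $(-1)^{o_b}P_b$.

No immediate correction is needed, because (3) allows either sign. A sign change multiplies the later $C_j$ by Paulis and phases, so the later solutions of (3) stay the same up to sign. The outcomes affect only the last controlled Pauli in Section 5.1 and the phases of $W_J(z)$. Low et al. [10] similarly absorb injection corrections into classical lookup data.

***Batches.*** We execute the $s-1$ pair gates with the same $j$ together. Their CCZ gates act on disjoint qubits and run in parallel. Adding $v_b$ to $\alpha_b$ and measuring $Z$ is equivalent to applying a Hadamard gate to $\alpha_b$, applying $V_b$ controlled on $\alpha_b$, and measuring $X$.

This leaves $2(s-1)$ controlled Paulis with distinct controls. Split each Pauli on the block into an $X$ part and a $Z$ part, and commute all $X$ parts to the start. For fixed values of the controls and of $a_0,a_1$, the resulting phase is a product of single-bit powers of $i$ and two-bit signs. It can therefore be applied with $S$ and CZ gates on these $2s$ qubits. The controlled Paulis of a batch thus become:

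1. one diagonal Clifford on $2s$ qubits;
2. $2(s-1)$ multi-target CNOTs for the $X$ parts;
3. a Hadamard layer on the block, $2(s-1)$ multi-target CNOTs for the $Z$ parts, and a second Hadamard layer.

### 3.2 Number of logical qubits

The block holds the outputs, the dirty ancillas and the spare qubit. Address qubits and helpers each occupy one corner of a $2\times2$ cell, so that blank paths connect them to one another and to the block.

Along the outer boundary we stack $s-1$ lanes of constant size. Each contains one $e_u$, its two $\alpha$ qubits and a Toffoli gadget. Parallel rows connect the lanes to the $O(s^2)$ patches of the gadget in Section 5.3. The number of logical qubits is
$$\sigma=2w+O(\sqrt w+k+s^2). \tag{9}$$

### 3.3 Number of logical cycles

By Sections 5.2 and 5.3, the Hadamard layers and the diagonal Clifford take $O(1)$ cycles. A batch therefore takes at most $4s\tau_M+O(1)$ cycles. Each select circuit contains $N/(2s)$ batches, which together take at most $2N\tau_M+O(N/s)$ cycles.

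Every remaining operation is a gate on $O(1)$ qubits outside the block, a Hadamard layer, or a controlled Pauli on the block. Each takes $O(1)$ cycles. There are $O(r+sw)=O(N/s)$ of them per select circuit, and $O(N+L\mu+s)$ more per output group. By (6) and (7), the total time is
$$\boxed{\,\tau\le\big(1+O(1/s)\big)\,\tau_M\,\frac{Km}{w}\,.} \tag{10}$$
With $s$ chosen as after (8), equations (9) and (10) give the second result. The leading terms of (8) and (10) correspond to one $T$ state every $\tau_M$ cycles.

| Circuit | Logical qubits | Logical cycles | $T$ states |
|---|---|---|---|
| Standard [1] | $2m$ | $(3\tau_R+\tau_M/2)K=18.5K$ | $4K$ |
| Zipper [1] | $2m$ | $(\tau_R+\tau_M)K=12K$ | $4K$ |
| This paper, $q=0$ | $2m$ | $\tau_MK=7K$ | $K$ |

*Table 2. Leading terms of the upper bounds for $k\ll m\ll K$.*

The layouts in [9, 10] use different primitives, and we do not claim a smaller Clifford volume than theirs. Equation (10) shows that the magic state saving needs no additional multi-target CNOTs to leading order. One suffices for every $w$ table bits.

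## 4 Limits of the trade-off

### 4.1 Lower bounds

Consider circuits on $Q$ qubits: $k$ address qubits, $w$ output and dirty qubits, and $Q-k-w$ clean ancillas. They consist of Clifford gates, Pauli measurements, and either CCZ gates or $T$ gates. Each operation may depend arbitrarily on the table and on earlier outcomes. Every branch must implement the lookup exactly and restore the ancillas.

As a *test input*, we maximally entangle the $k+w$ input qubits with a reference system. We distinguish two classes of circuits.

- A circuit is *unbiased* if, on the test input, every measurement is deterministic or has two equally likely outcomes. This setting, studied in [19], includes teleportation and measurement-based uncomputation.
- A CCZ circuit is *address-controlled* if, whenever the address starts in a computational basis state, each CCZ gate acts on at least one qubit that is in a computational basis state.

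The circuit of Section 2 belongs to both classes. Unary iteration and the constructions of [4–7] are also address-controlled.

We show that if every table has a circuit with at most $t$ non-Clifford gates on every branch, then
$$\boxed{\,Km\le\big(B+O(1)\big)\,t+O(Q^2),\,} \tag{11}$$
with $B$ given by Table 3.

| Class | $B$ for CCZ | $B$ for $T$ |
|---|---|---|
| All circuits | $6Q$ | $2Q$ |
| Unbiased | $5Q$ | $3Q/2$ |
| Address-controlled | $5Q-w$ | – |

*Table 3. Upper bounds on the number of table bits per non-Clifford gate.*

The first row is the counting argument of [4] with its constant retained. We handle measurements by Pauli-based computation [16]; see [17, 18] for adaptive bounds without a width restriction. The other two rows improve on this count.

***Describing a branch.*** Implement each non-Clifford gate by injecting a magic state on $\nu$ qubits, where $\nu=3$ for CCZ and $\nu=1$ for $T$. Each gate qubit controls a CNOT onto its magic qubit, which is then measured in the $Z$ basis. These measurements are unbiased, and the corrections are Clifford.

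On the test input, we maintain the state in the form $E\varphi$. Here $\varphi$ is a state of the reference and of $n\le Q+3$ *core* qubits. The isometry $E$ appends qubits in $|0\rangle$ to the core and applies a Clifford. Initially $\varphi$ is the maximally entangled state. Clifford gates change only $E$, and an injection appends a magic state to $\varphi$.

There are two cases for the measurement of a Pauli $V$.

- Suppose $V$ anticommutes with a stabilizer $g$ of the image of $E$. The measurement then acts as the Clifford $(g\pm V)/\sqrt2$, so only $E$ changes.
- Otherwise $VE=EP$ for a Pauli $P$ on the core. If $P=\pm I$, nothing changes. If not, we call this a *core measurement*. It leaves $\varphi$ in an eigenspace of $P$. A Clifford determined by $P$ and the outcome then splits off one qubit in $|0\rangle$, which we absorb into $E$.

In every case $VE=\pm E$ afterwards, so measured magic qubits can be dropped from $E$.

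A branch with $t'\le t$ injections has at most $\nu t'+Q$ core measurements, since each lowers $n$ by one. The ordered list of injections and signed core Paulis determines $\varphi$ at every step. Each list entry needs $O(1)$ bits for its type, and each core Pauli needs $2Q+O(1)$ bits. The final $E$ needs $O(Q^2)$ bits.

These data determine the final state up to phase, and hence the table. Choosing one branch for each of the $2^{Km}$ tables gives (11) with $B=2\nu Q$.

***Address-controlled circuits.*** Let $\varphi_0$ be the component of $\varphi$ in which the reference copy of the address is zero. At the end of the branch, $\varphi_0$ has Schmidt rank $2^w$ between the core and the reference. The circuit does not act on the reference, so this rank is at least $2^w$ at all earlier times.

At each CCZ gate, some gate qubit $d$ satisfies $Z_dE\varphi_0=\pm E\varphi_0$. Then $Z_d$ cannot anticommute with a stabilizer of the image of $E$. Hence $Z_dE=EP$ with $P\varphi_0=\pm\varphi_0$.

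All Paulis with this last property commute. Their joint eigenspace has dimension at least $2^w$, so there are at most $2^{n-w}$ of them up to sign.

Perform the injection measurement for $d$ first. It is a core measurement of $P\otimes Z$, where $Z$ acts on a magic qubit. The earlier list entries determine $\varphi_0$, so this measurement can be described with $Q-w+O(1)$ bits instead of $2Q+O(1)$. We save $Q+w-O(1)$ bits per gate, which gives $B=5Q-w$.

***Unbiased circuits.*** Appendix A defines an integer height $h(\varphi)$ and proves the following.

- The height starts at $0$ and ends at no more than $2Q$.
- An injection raises it by $\eta$, where $\eta=2$ for CCZ and $\eta=1$ for $T$.
- Only an unbiased core measurement can lower it. At least one of the two outcomes lowers it by at most $2$.
- For given $\varphi$, all Paulis whose measurement can lower it commute with one another.

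At each unbiased core measurement, follow an outcome of greatest height. On this branch, at least $\eta t'/2-Q$ measurements must lower the height. Each of them lies in a commuting set that is determined by $\varphi$ and has at most $2^n$ elements up to sign. It can therefore be described with $Q+O(1)$ bits instead of $2Q+O(1)$. This gives $B=(2\nu-\eta/2)Q$ and completes the proof of (11).

***Consequences.*** Let $Q=(1+o(1))w$ with $w\to\infty$ and $w^2=o(Km)$. By (11), the worst-case Toffoli count is at least $(c-o(1))Km/w$. Here $c=1/6$ in general, $c=1/5$ for unbiased circuits, and $c=1/4$ for address-controlled circuits. The last value matches (8), which proves the third result. We do not know whether $1/4$ can be improved outside that class.

### 4.2 Finite-size costs

Table 4 evaluates (5) with $\mu=m=16$ and $n=q=128$, so no outputs are borrowed. At these sizes the bound of [7] is smallest with one-bit packets, where it equals $17K/256+6477$.

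| $K$ | $(N,s)$ | Dense encoding [7] | Equation (5) | Ratio |
|---|---|---|---|---|
| $2^{20}$ | $(2^{13},4)$ | 76,109 (12) | 59,700 (27) | 0.78 |
| $2^{24}$ | $(2^{16},8)$ | 1,120,589 (16) | 692,968 (35) | 0.62 |
| $2^{28}$ | $(2^{18},16)$ | 17,832,269 (20) | 9,457,552 (47) | 0.53 |

*Table 4. Values of the Toffoli bounds, with bounds on the clean helpers in parentheses.*

The ratio approaches $1/2$ slowly. Giving our extra helpers to [7] as workspace would lower its leading term by less than 18% in each row.

For smaller tables with wide entries, the commuting construction is already useful. With $K=4096$, $m=64$, $s=8$ and no dirty ancillas, (2) gives 2,532 Toffoli gates, compared with 4,094 in [1].

## 5 Supporting gadgets

### 5.1 Controlled Clifford gadget

Kim and Laakkonen [22] showed how to control CNOT and Clifford circuits with linearly many non-Clifford gates. We need an explicit constant and the exact phase. The following elimination is similar to the use of transvections in [23].

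Let $S(P)=\frac12(I+P)+\frac i2(I-P)$. Its controlled version costs one Toffoli gate: compute the AND of the control and the eigenvalue bit of $P$, apply $S$, and uncompute. Writing Paulis as binary vectors, conjugation acts as
$$S(p):\ v\mapsto v+\langle v,p\rangle p,\qquad G(p,p'):\ v\mapsto v+\langle v,p\rangle p'+\langle v,p'\rangle p .$$

Let $C$ be a product of $G$ gates on $n$ qubits. Suppose that, after multiplication by suitable gates, it fixes the Paulis on the first $j-1$ qubits up to sign. Write $\mathsf x=X_j$ and $\mathsf z=Z_j$.

Let $v$ be the image of $\mathsf x$. If $\langle v,\mathsf x\rangle=1$, apply $S(v+\mathsf x)$. Otherwise choose $p$ on qubits $j,\dots,n$ with $\langle p,v\rangle=\langle p,\mathsf x\rangle=1$, and apply $G(p,v+\mathsf x)$. Such a $p$ exists because both vectors are nonzero. In either case $v$ is mapped to $\mathsf x$.

The new image $v'$ of $\mathsf z$ satisfies $\langle v',\mathsf x\rangle=1$. If $\langle v',\mathsf z\rangle=1$, apply $S(v'+\mathsf z)$. Otherwise apply $G(\mathsf x,v'+\mathsf z)$. In either case $v'$ is mapped to $\mathsf z$ and $\mathsf x$ is fixed. None of these gates acts on the first $j-1$ qubits.

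After at most $2n$ gates, what remains of $C$ is a Pauli times a scalar. All matrix entries lie in $\mathbb Z[i,1/2]$, whose elements of modulus one are the powers of $i$. The controlled inverse of the remainder is therefore Clifford. Thus controlled-$C^\dagger$ costs at most $2n$ Toffoli gates and has the correct phase.

### 5.2 Hadamard layer

To apply a Hadamard gate, prepare a second qubit in $|+\rangle$, measure $X\otimes Z$, and measure the first qubit in the $Z$ basis. The second qubit then holds the result up to a Pauli. In [1], this joint measurement needs a $2\times2$ square whose other patches are blank.

Divide the block into $4\times4$ tiles. At least half of each tile is blank, so moves within the tile can reach any arrangement of its qubits, as in a sliding puzzle with at least two holes. Bring each qubit in turn to a cleared square, apply the Hadamard gate if required, and restore the arrangement. All tiles work in parallel, so the layer takes $O(1)$ cycles.

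### 5.3 Diagonal Clifford gadget

Apply the $S$ gates first, in parallel. An odd-even swap network on $2s$ qubits makes every pair adjacent, and running it twice restores the order. The CZ gates therefore form a nearest-neighbour circuit with $O(s)$ layers.

We execute these layers simultaneously by gate teleportation [24]. Give each layer a column of $2s$ constant-size cells, each holding a Bell pair, and apply the layer to the second halves of the pairs. Bell measurements then join the input to the first column and each column to the next. The last column holds the output up to a known Pauli, and parallel moves return it along the rows. This takes $O(1)$ cycles and $O(s^2)$ patches.

## References

[1] T. Häner, V. Kliuchnikov, M. Roetteler, M. Soeken. Space-time optimized table lookup. arXiv:2211.01133.

[2] R. Babbush et al. Encoding electronic spectra in quantum circuits with linear T complexity. *Phys. Rev. X* 8, 041015 (2018).

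[3] C. Gidney, M. Ekerå. How to factor 2048 bit RSA integers in 8 hours using 20 million noisy qubits. *Quantum* 5, 433 (2021).

[4] G. H. Low, V. Kliuchnikov, L. Schaeffer. Trading T gates for dirty qubits in state preparation and unitary synthesis. *Quantum* 8, 1375 (2024).

[5] D. W. Berry, C. Gidney, M. Motta, J. R. McClean, R. Babbush. Qubitization of arbitrary basis quantum chemistry leveraging sparsity and low rank factorization. *Quantum* 3, 208 (2019).

[6] D. Motlagh, M. Pocrnic. Halving the cost of QROM. arXiv:2605.20334.

[7] D. Motlagh. Halving the cost of QROM again via dense encoding. arXiv:2610.02321.

[8] C. Sünderhauf. Cheaper quantum lookup table (QROM) using sequences of T rotations. arXiv:2612.24817.

[9] C. Gidney, A. G. Fowler. Flexible layout of surface code computations using AutoCCZ states. arXiv:1905.08916.

[10] G. H. Low et al. A denser planar surface code. arXiv:2605.30455.

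[11] C. Gidney, A. G. Fowler. Efficient magic state factories with a catalyzed CCZ to 2T transformation. *Quantum* 3, 135 (2019).

[12] S. Winograd. A new algorithm for inner product. *IEEE Trans. Comput.* C-17, 693 (1968).

[13] E. I. Nechiporuk. On the complexity of schemes in some bases containing nontrivial elements with zero weights. *Problemy Kibernetiki* 8, 123 (1962).

[14] C. Jones. Low-overhead constructions for the fault-tolerant Toffoli gate. *Phys. Rev. A* 87, 022328 (2013).

[15] C. Gidney. Halving the cost of quantum addition. *Quantum* 2, 74 (2018).

[16] S. Bravyi, G. Smith, J. A. Smolin. Trading classical and quantum computational resources. *Phys. Rev. X* 6, 021043 (2016).

[17] D. Gosset, R. Kothari, K. Wu. Quantum state preparation with optimal T-count. arXiv:2411.04790.

[18] T. Li, F. Ou, X. Wang, P. Yao, P. Yuan, S. Zhang. Optimal T counts under sparsity: from QROM to state preparation and block encoding. arXiv:2607.28260.

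[19] M. Beverland, E. Campbell, M. Howard, V. Kliuchnikov. Lower bounds on the non-Clifford resources for quantum computations. arXiv:1904.01124.

[20] V. Kliuchnikov, S. Schönnenbeck. Stabilizer operators and Barnes-Wall lattices. arXiv:2404.17677.

[21] A. R. Kalra, P. Sinha. Stabilizer ranks, Barnes Wall lattices and magic monotones. arXiv:2503.04101.

[22] I. H. Kim, T. Laakkonen. Any Clifford+T circuit can be controlled with constant T-depth overhead. arXiv:2512.24982.

[23] R. Koenig, J. A. Smolin. How to efficiently select an arbitrary Clifford group element. *J. Math. Phys.* 55, 122202 (2014).

[24] D. Gottesman, I. L. Chuang. Demonstrating the viability of universal quantum computation using teleportation and single-qubit operations. *Nature* 402, 390 (1999).

[25] F. J. MacWilliams, N. J. A. Sloane. *The Theory of Error-Correcting Codes*, Chapter 15. North-Holland (1977).

## A Height of a state

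The height is a denominator exponent with respect to the Barnes–Wall lattice [20]. It is closely related to the dyadic monotone [19] and the Barnes–Wall norm [21], which are known not to increase under unbiased measurements. Section 4.1 needs the further fact that few measurements can decrease it.

Let $\zeta=e^{i\pi/4}$, $R=\mathbb Z[\zeta]$ and $\chi=1-\zeta$. The element $\chi$ is prime, $\bar\chi$ is a unit times $\chi$, and $\sqrt2$ is a unit times $\chi^2$. Let $\Lambda$ be the $R$-span of all tensor products of $|0\rangle$ and $|+\rangle$. For a nonzero vector $\varphi$ with entries in $R[1/\chi]$, define
$$h(\varphi)=\min\{j\in\mathbb Z:\ \chi^j\varphi\in\Lambda\}.$$
All states of an unbiased circuit on the test input have entries in this ring.

***Clifford gates.*** The Hadamard gate exchanges $|0\rangle$ and $|+\rangle$, and
$$|1\rangle=\sqrt2|+\rangle-|0\rangle,\qquad S|+\rangle=i|+\rangle+\zeta^{-1}|0\rangle,\qquad \mathrm{CZ}|{+}{+}\rangle=|{+}{+}\rangle-|11\rangle .$$
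Thus $H$, $S$, CZ and their inverses preserve $\Lambda$, and hence $h$. A global phase in $R[1/\chi]$ also preserves $h$, since it has the same $\chi$-adic valuation as its conjugate, which is its inverse.

The initial state is a stabilizer state and has height $0$. The final state is $2^{-(k+w)/2}$ times a sum of computational basis states, so its height is at most $2(k+w)\le2Q$.

***Injections.*** Since $\chi$ is prime, the height is additive under tensor products. Appending or removing $|0\rangle$ does not change it, so neither does a deterministic core measurement. The expansions
$$|T\rangle=\zeta|+\rangle+\frac{\chi}{\sqrt2}|0\rangle,\qquad |\mathrm{CCZ}\rangle=|{+}{+}{+}\rangle-\frac1{\sqrt2}|111\rangle$$
show that the two magic states have heights $1$ and $2$.

***Measurements.*** An unbiased measurement of $P$ applies $M_\pm=(I\pm P)/\sqrt2$. Both operators map $\Lambda$ into itself. Indeed, each is Clifford-conjugate to $(I+Z)/\sqrt2$ on one qubit, which sends $|0\rangle$ to $\sqrt2|0\rangle$ and $|+\rangle$ to $|0\rangle$.

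The sum $M_+\varphi+M_-\varphi=\sqrt2\,\varphi$ has height $h(\varphi)-2$. The height of a sum is at most the larger height of its terms, so at least one outcome has height at least $h(\varphi)-2$.

Put $\lambda=\chi^{h(\varphi)}\varphi$, so that $\lambda\in\Lambda\setminus\chi\Lambda$. If either outcome lowers the height, then $M_+\lambda\in\chi\Lambda$, because $M_+\lambda+M_-\lambda\in\chi\Lambda$.

Suppose this holds for two anticommuting Paulis $P$ and $P'$. With $M=(I+P)/\sqrt2$ and $M'=(I+P')/\sqrt2$, we have
$$I=\sqrt2\,(M+M')-MM'-M'M .$$
Applying both sides to $\lambda$ gives $\lambda\in\chi\Lambda$, a contradiction. Hence all Paulis whose measurement can lower the height commute.
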